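\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\uM}{\underline{\rm M}}
\newcommand{\rL}{{\rm L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
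\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Blow-up invariance for Hodge-Witt sheaves with modulus\\ on regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Shiho's Hodge-Witt sheaves with modulus, as complexes, to arbitrary regular noetherian $\Z_{(p)}$-schemes. We prove that their cohomology is invariant under every proper modification of regular modulus pairs, and more generally under every regular compactification of an affine bundle. Shiho's theorem is the case of a blow-up with normal crossing center, or of the product with the cube, over a perfect field. Neither resolution of singularities nor weak factorization is assumed.
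\end{abstract}

\tableofcontents

\section{Introduction: regular modulus pairs}

Shiho \cite{S24} defined Hodge-Witt sheaves with modulus over a perfect field and proved their cube invariance and blow-up invariance. In this article we remove from his theorem both the base field and the restrictions on the shape of the morphism. We start with the terminology, which is adapted from Kahn-Miyazaki-Saito-Yamazaki \cite{KMSY} and Koizumi \cite{K23}.

An \emph{snc pair} $(T,B_T)$ consists of a regular noetherian scheme $T$ and a reduced simple normal crossing divisor $B_T$. Its interior is $T^\circ:=T\setminus B_T$. A morphism of snc pairs is a morphism of schemes which preserves the interiors. We regard snc pairs as log schemes. Accordingly $\Omega_{T'/T}$ is the sheaf of log differentials and $\LL_{T'/T}$ is Gabber's log cotangent complex. Exterior powers $\wedge^j$ of sheaves and complexes are always derived.

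A \emph{regular modulus pair} $\fX=(X,D_X)$ consists of a scheme $X$ and an effective $\Q$-divisor $D_X$ such that $(X,|D_X|)$ is an snc pair. An \emph{ambient morphism} $f:\fY\lra\fX$ is a morphism of the underlying snc pairs with $D_Y\geq f^*D_X$. For an effective $\Q$-divisor $D$ on a regular scheme we put
$$D^-:=\lceil D\rceil-|D|.$$
Let $k$ be a perfect field of characteristic $p>0$. A regular modulus pair is called log smooth over $k$ if $X$ is a smooth $k$-variety. We write $\fX\otimes\overline{\square}$ for $(\PP^1_X,\,D_X|_{\PP^1_X}+\infty)$.

\begin{thm}[{Shiho \cite[Thm.~1.4]{S24}}]\label{thm:shiho}
For $\fX$ log smooth over $k$, the sheaf $W_n\Omega^i_{X^\circ}$ extends to a sheaf $\uM W_n\Omega^i_{\fX}$ on $X$, functorially for ambient morphisms. It is the Hodge sheaf with modulus of {\rm\cite{KM23}, \cite{K23}} for $n=1$ and the Witt sheaf with modulus of {\rm\cite{K23}} for $i=0$. Its cohomology is invariant under the projection $\fX\otimes\overline{\square}\lra\fX$, and under the blow-up along a smooth center $Z\subseteq|D_X|$ having simple normal crossing with $|D_X|$.
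\end{thm}

These are the two kinds of morphisms inverted in the motivic homotopy category of Koizumi-Miyazaki-Saito \cite{KMS25}. Further results on Hodge-Witt sheaves with modulus in characteristic $p$ are due to Ren-R\"ulling \cite{RR24} and Krishna-Majumder \cite{KrM26}.

General proper birational morphisms have been studied for cohomology without modulus or with reduced boundary. Chatzistamatiou-R\"ulling \cite{CR11}, \cite{CR15} proved the vanishing of the higher direct images of the structure sheaf for projective birational morphisms of excellent regular schemes. Godfrey \cite{G22} treated ideal sheaves of normal crossing divisors, assuming the existence of normal Cohen-Macaulay models. Annala-Hoyois-Iwasa \cite{AHI24} and Annala-Pstr\k{a}gowski \cite{AP25} proved that log crystalline and log Hodge cohomology depend only on the interior, for projective pairs which are smooth over a perfect field and over an affine Dedekind scheme respectively. See also Merici-R\"ulling-Saito \cite{MRS26} for results under resolution of singularities.

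We consider the following class of morphisms.

\begin{defn}\label{def:cab}
An ambient morphism $f:\fY\lra\fX$ of regular modulus pairs is a compactified affine bundle if the following conditions hold.
\begin{itemize}
\item The morphism $f:Y\lra X$ is proper.
\item The morphism $Y^\circ\lra X^\circ$ is a torsor under a vector bundle, possibly of rank $0$.
\item The divisor $D_Y-f^*D_X$ has coefficients at most $1$ and has no component in $f^{-1}(|D_X|)$.
\end{itemize}
\end{defn}

In rank $0$ these are exactly the \emph{modifications}, namely the proper morphisms with $Y^\circ\cong X^\circ$ and $D_Y=f^*D_X$. The projection $\fX\otimes\overline{\square}\lra\fX$ is an example of rank $1$. In general $f$ need not be projective or flat, and $Y$ need not map to the standard compactification of $Y^\circ$.

Let $R$ be either $k$ or a discrete valuation ring with uniformizer $p$ and residue field $k$. Our main result is the following.

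\begin{thm}\label{thm:main}
Let $n\geq1$ and $i\geq0$.

\noindent $(1)$ To each regular modulus pair $\fX$ over $R$ one can attach a complex $\rL\uM W_n\Omega^i_{\fX/R}$ of Zariski sheaves on $X$, which is functorial for ambient morphisms and depends on $D_X$ only through $\lceil D_X\rceil$. It is naturally quasi-isomorphic to
\begin{itemize}
\item[{\rm(a)}] $\wedge^i\LL_{X/R}\otimes\cO_X(D_X^-)$, when $n=1$;
\item[{\rm(b)}] the sheaf of Witt vectors $(g_0,\dots,g_{n-1})$ with $g_s\in\cO_X((p^{s-n+1}D_X)^-)$, when $i=0$;
\item[{\rm(c)}] Shiho's sheaf $\uM W_n\Omega^i_{\fX}$, when $R=k$ and $\fX$ is log smooth over $k$.
\end{itemize}
$(2)$ For every compactified affine bundle $f:\fY\lra\fX$ over $R$, and in particular for every modification, the pullback
$$\rL\uM W_n\Omega^i_{\fX/R}\lra Rf_*\,\rL\uM W_n\Omega^i_{\fY/R}$$
is a quasi-isomorphism.
\end{thm}

Here $X$ is not assumed to be excellent, nor to be smooth, flat or of finite type over $R$. For example, the theorem applies to regular models over a $p$-adic ring whose special fibers have multiplicities divisible by $p$. We deduce (2) from a vanishing theorem which involves no base ring.

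\begin{thm}\label{thm:van}
Let $f:\fY\lra\fX$ be a compactified affine bundle of regular modulus pairs. Then
$$Rf_*\cO_Y(D_Y^-)=\cO_X(D_X^-),\qquad Rf_*\bigl(\wedge^j\LL_{Y/X}\otimes\cO_Y(D_Y^-)\bigr)=0\quad(j>0).$$
\end{thm}

The idea of the proof is as follows. We embed a torus torsor $\wt Y$ over $Y$ in a toroidal $X$-scheme with no higher cohomology in a given range. There is a rational retraction onto $\wt Y$. After dilatations, as in N\'eron's smoothening process \cite[Ch.~3]{BLR}, the retraction is defined near $\wt Y$, and the dilatations do not change the cohomology. It remains to extend a cohomology class across the locus of indeterminacy. For this we construct a trace map on derived exterior powers, in the spirit of the Jacobian estimates of Lipman-Sathaye \cite{LS81} and of the traces in \cite{CR15}. In mixed characteristic the differentials have torsion, and the construction rests on a finiteness property of the differentials of valuation rings.

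In the setting of Theorem \ref{thm:shiho} we obtain a statement about sheaves.

\begin{cor}
Let $f:\fY\lra\fX$ be a modification, or any compactified affine bundle, of log smooth pairs over $k$. Then $f_*\uM W_n\Omega^i_{\fY}=\uM W_n\Omega^i_{\fX}$ and $R^\nu f_*\uM W_n\Omega^i_{\fY}=0$ for $\nu>0$.
\end{cor}

\begin{proof}
Combine (1)(c) and (2) of Theorem \ref{thm:main}.
\end{proof}

We use the regularity of both $X$ and $Y$. We do not compare two regular pairs which are joined only through a singular common modification, so Theorem \ref{thm:main} does not by itself remove the assumption of resolution from the representability result \cite[Cor.~1.5]{S24}.

Section 2 contains the proofs of Theorems \ref{thm:main} and \ref{thm:van}. The finiteness property is proved in the Appendix.

\section{Proofs}

We use the following standard properties of the log cotangent complex (\cite[\S8]{O05}, \cite{SSV16}). It has transitivity triangles, and $H^0(\LL)=\Omega$. It equals the usual cotangent complex $L$ for strict morphisms, and it commutes with Tor-independent base change along strict morphisms. For $N=\N^r\oplus(\text{a free abelian group})$ we have $\LL_{(\Z[N],N)/\Z}=\Z[N]\otimes N^{\rm gp}$. It can be computed termwise on a simplicial resolution of a prelog ring. For an snc pair $T$ with boundary components $B_a$ there is a natural residue triangle
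\begin{equation}\label{eq:res}
L_{T/\Z}\lra\LL_{T/\Z}\lra\textstyle\bigoplus_a\cO_{B_a}.
\end{equation}
For $T''\overset{g}{\lra}T'\lra T$, the complex $\wedge^j\LL_{T''/T}$ has a finite filtration with graded pieces
\begin{equation}\label{eq:fil}
Lg^*\wedge^{j-s}\LL_{T'/T}\otimes^L\wedge^s\LL_{T''/T'}\qquad(0\leq s\leq j),
\end{equation}
whose first step $s=0$ is the pullback map \cite[V 4.2]{I71}.

A morphism of integral schemes is called generically smooth if it is dominant and induces a separable extension of function fields.

\begin{lem}\label{lem:chart}
$(1)$ Let $T=\Spec A$ be an snc pair whose boundary components are defined by $x_1,\dots,x_r\in A$. For $e_{ac}\in\N$, put
$$Q:=\Spec A[y_1,\dots,y_m,u_1^{\pm1},\dots,u_r^{\pm1},Z_1,\dots,Z_N]\big/\bigl(x_a-u_a\textstyle\prod_cy_c^{e_{ac}}\bigr)_{1\leq a\leq r}.$$
Then $(Q,V(y_1\cdots y_m))$ is an snc pair, and $\LL_{Q/T}$ is the free module on the $\dlog y_c$ and the $dZ_s$.

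\noindent $(2)$ Let $T''\overset{g}{\lra}T'\lra T$ be generically smooth morphisms, essentially of finite type, of integral snc pairs. Then $\LL_{T'/T}=\Omega_{T'/T}$, this sheaf has projective dimension at most $1$, and $g^*\Omega_{T'/T}\lra\Omega_{T''/T}$ is injective.
\end{lem}

\begin{proof}
(1) Fix a point of $Q$ and let $\Sigma$ be the set of $c$ such that $y_c$ vanishes there. Modulo $(y_c)_{c\in\Sigma}$, the $a$-th equation becomes $x_a$ if $e_{ac}>0$ for some $c\in\Sigma$. Otherwise it eliminates $u_a$. Hence the $r$ equations and the $y_c$ $(c\in\Sigma)$ form part of a regular system of parameters of $A[y,u^{\pm1},Z]$ at this point. This proves the first assertion. It also shows that $Q\lra T$ is a Tor-independent base change of $\Spec\Z[y,u^{\pm1},Z]\lra\Spec\Z[x]$. The second assertion follows, since $\dlog x_a=\dlog u_a+\sum_ce_{ac}\dlog y_c$.

(2) Locally $T'$ has a strict closed immersion into a localization of some $Q$ as in (1). It is a regular immersion, so $\LL_{T'/T}$ is locally a map of vector bundles in degrees $-1,0$. This map is injective at the generic point, hence injective. The last assertion follows from $H^{-1}(\LL_{T''/T'})=0$.
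\end{proof}

\begin{lem}\label{lem:pd}
Let $S$ be an integral noetherian scheme and $\cG$ a coherent sheaf of projective dimension at most $1$.

\noindent $(1)$ For a dominant morphism $g$ from an integral scheme, $Lg^*\cG=g^*\cG$ has projective dimension at most $1$.

\noindent $(2)$ If $S$ is normal, the associated points of $\cG$ have codimension at most $1$.

\noindent $(3)$ If $\cG=\cV/\cN$ with vector bundles $\cN\subseteq\cV$, then $\wedge^j\cG$ is functorially represented by the Koszul complex
$$K^j(\cN,\cV):=[\,\Gamma^j\cN\lra\Gamma^{j-1}\cN\otimes\cV\lra\cdots\lra\wedge^j\cV\,]$$
in degrees $-j,\dots,0$, where $\Gamma^s$ is the divided power.
\end{lem}

\begin{proof}
An injective map of vector bundles stays injective after a dominant pullback, which gives (1). Assertion (2) follows from the Auslander-Buchsbaum formula. For (3), see \cite[VIII 2.1.2.1]{I71}.
\end{proof}

Next we construct the complexes of Theorem \ref{thm:main}. A \emph{free pair} $(P,\bb)$ consists of a ring
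$$P=R[x_1,\dots,x_r,u_\lambda^{\pm1},z_\mu],$$
where $\lambda,\mu$ run through arbitrary sets, and of $\bb\in\Q_{>0}^r$, which stands for the divisor $\sum_ab_a\operatorname{div}(x_a)$. A morphism $(P,\bb)\lra(P',\bb')$ is an $R$-algebra map which sends each $x_a$ to a unit multiple of some $\prod_c(x'_c)^{e_{ac}}$, with $\sum_ab_ae_{ac}\leq b'_c$ for all $c$.

The ring $P^\circ:=P[1/x_1\cdots x_r]$ is $\Z^r$-graded by the degree in the $x_a$. By the description of Langer-Zink \cite[\S2]{LZ04} in terms of basic Witt differentials, and localization, the relative de Rham-Witt complex $W_n\Omega^\bullet_{P^\circ/R}$ is graded by weights in $p^{1-n}\Z^r$, and it is $p$-torsion free if $R\neq k$. For $g\in P^\circ$ homogeneous of degree $w$, the element $V^s[g]$ has weight $w/p^s$. The differential and the restriction preserve weights, $F$ multiplies them by $p$, and $V$ divides them by $p$.

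For a group $G$ graded in this way, let $G\br{\bb}$ be the sum of the components whose weight $w$ satisfies $w_a>-b_a$ for all $a$. The operation $G\mapsto G\br{\bb}$ is exact. We put
$$\uM W_n\Omega^i(P,\bb):=W_n\Omega^i_{P^\circ/R}\br{\bb/p^{n-1}},\qquad\uM\Omega^i:=\uM W_1\Omega^i.$$

\begin{lem}
The groups $\uM W_n\Omega^i(P,\bb)$ form a functor on free pairs.
\end{lem}

\begin{proof}
Consider a morphism with exponent matrix $e=(e_{ac})$. It sends a homogeneous $g\in P^\circ$ of degree $w$ to $(x')^{we}g'$ with $g'\in P'$, and $W_n(P')$ has only weights $\geq0$. So $V^s[g]$ is sent to a sum of elements of weights $\geq we/p^s$. These elements $V^s[g]$ generate $W_n\Omega^\bullet_{P^\circ/R}$ as a differential graded ring. Hence any element of weight $w$ is sent to a sum of elements of weights $\geq we$. If $w_a>-b_a/p^{n-1}$ for all $a$, then $(we)_c>-b'_c/p^{n-1}$ for all $c$.
\end{proof}

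Let $\fX$ be a regular modulus pair over $R$. Call an affine open $U=\Spec A\subseteq X$ \emph{small} if the $r$ components of $|D_X|\cap U$ are principal. Then the monoid $M:=A\cap\cO(U^\circ)^\times$ is isomorphic to $A^\times\oplus\N^r$. Let $G_\bullet\lra M^{\rm gp}$ be the standard simplicial resolution by free abelian groups, and let $N_\bullet\subseteq G_\bullet$ be the inverse image of $M$. The map $N_\bullet\lra M$ is a base change of a trivial fibration, so it is a resolution. Each $N_s$ is the direct sum of $\N^r$ and a free abelian group.

Let $P_{s,\bullet}\lra A$ be the standard resolution by polynomial $R[N_s]$-algebras, and let $P_\bullet(U)$ be the diagonal of $P_{\bullet,\bullet}$. Then $(P_\bullet(U),N_\bullet)$ resolves the prelog ring $(A,M)$. Together with the coefficients of $D_X$, the ring $P_\bullet(U)$ is a simplicial free pair. It is strictly functorial for ambient morphisms between small opens.

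\begin{defn}
For a functor $\Phi$ from free pairs to abelian groups, let $\rL\Phi_{\fX/R}$ be the sheafification of the chain complex $U\mapsto\Phi(P_\bullet(U))$ on the basis of small opens. For $\Phi=\uM W_n\Omega^i$ this defines $\rL\uM W_n\Omega^i_{\fX/R}$.
\end{defn}

The complex $\rL\Phi_{\fX/R}$ is exact in $\Phi$ and functorial in $\fX$. Let $\cE$ be the smallest class of functors on free pairs with the following properties.
\begin{itemize}
\item It contains $0$ and all $\uM\Omega^i$.
\item If it contains two terms of a short exact sequence, it contains the third.
\item If it contains $\Phi$, it contains $(P,\bb)\mapsto\Phi(P,\bb/p)$.
\end{itemize}

\begin{prop}\label{prop:dev}
The functor $\uM W_n\Omega^i$ belongs to $\cE$.
\end{prop}

\begin{proof}
We first treat the forms of $\bar P^\circ:=P^\circ\otimes_Rk$, and drop this ring from the notation. The functor $\Omega^i\br{\bb}$ is $\uM\Omega^i$ if $R=k$. Otherwise it is the cokernel of the injective endomorphism $p$ of $\uM\Omega^i$. So it is in $\cE$.

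Let $B^i_s\subseteq Z^i_s\subseteq\Omega^i$ be the higher boundaries and cycles, with $B_0^i=0$ and $Z_0^i=\Omega^i$. Let $\gr^s$ be the kernel of $W_{s+1}\Omega^i\lra W_s\Omega^i$. The Cartier operator $C$ divides weights by $p$. So \cite[0 2.2, I Cor.~3.9]{I79} gives natural exact sequences
\begin{equation}\label{eq:dev}
\begin{gathered}
0\lra Z^i_1\br{\bb}\lra\Omega^i\br{\bb}\overset{d}{\lra}B^{i+1}_1\br{\bb}\lra0,\\
0\lra B^i_1\br{\bb}\lra Z^i_{s+1}\br{\bb}\overset{C}{\lra}Z^i_s\br{\bb/p}\lra0,\\
0\lra B^i_1\br{\bb}\lra B^i_{s+1}\br{\bb}\overset{C}{\lra}B^i_s\br{\bb/p}\lra0,\\
0\lra(\Omega^i/B^i_s)\br{\bb}\overset{V^s}{\lra}\gr^s\br{\bb/p^s}\lra(\Omega^{i-1}/Z^{i-1}_s)\br{\bb}\lra0,\\
0\lra\gr^s\br{\bb/p^s}\lra W_{s+1}\Omega^i\br{\bb/p^s}\lra W_s\Omega^i\br{\bb/p^s}\lra0.
\end{gathered}
\end{equation}
Starting from $B^0_1=0$, the first two sequences show by induction on $i$ that $Z^i_1\br{\bb}$ and $B^i_1\br{\bb}$ are in $\cE$. By induction on $s$, so are $Z^i_s\br{\bb}$, $B^i_s\br{\bb}$, $\gr^s\br{\bb/p^s}$ and $W_{s+1}\Omega^i\br{\bb/p^s}$. This settles the case $R=k$.

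Now let $R\neq k$ and put $K^\bullet:=\uM\Omega^\bullet$. Consider the natural isomorphism of Illusie-Raynaud \cite[III 1.4, 1.5]{IR83}
\begin{equation}\label{eq:ir}
W_s\Omega^i_{\bar P^\circ}\cong H^i(\Omega^\bullet_{P^\circ/R}/p^s).
\end{equation}
It is induced by $F^s$ and by the lift of Frobenius which raises the variables to the $p$-th power, so it multiplies weights by $p^s$. Hence $H^i(K^\bullet/p^s)\cong W_s\Omega^i_{\bar P^\circ}\br{\bb/p^s}$ is in $\cE$. As $K^i/p^s$ is in $\cE$, induction on $i$ shows that the cycles and the boundaries of $K^\bullet/p^s$ are in $\cE$. Therefore $p^sK^i+dK^{i-1}$, an extension of these boundaries by $p^sK^i\cong K^i$, is in $\cE$.

Finally let $\gr^s$ now denote the kernel of $W_{s+1}\Omega^i_{P^\circ/R}\lra W_s\Omega^i_{P^\circ/R}$. It consists of the elements $\xi=V^s\alpha+dV^s\beta$ with $\alpha\in\Omega^i_{P^\circ/R}$ and $\beta\in\Omega^{i-1}_{P^\circ/R}$. We have $F^s\xi=p^s\alpha+d\beta$ and $V^sF^s\xi=p^s\xi$. Since there is no $p$-torsion, $F^s$ induces an isomorphism $\gr^s\br{\bb/p^s}\cong p^sK^i+dK^{i-1}$. We conclude by the analogue over $R$ of the last sequence in \eqref{eq:dev}.
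\end{proof}

We can now prove the first part of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The weights lie in $p^{1-n}\Z^r$, so $\uM W_n\Omega^i(P,\bb)$ depends only on $\lceil\bb\rceil$.

(a) The group $\uM\Omega^i(P,\bb)$ is the module of log $i$-forms of $P$, multiplied by $\prod_ax_a^{1-\lceil b_a\rceil}$. So $\uM\Omega^i(P_\bullet(U))$ is termwise flat over $P_\bullet(U)$ and is quasi-isomorphic to its base change to $A$. The latter computes $\wedge^i\LL_{X/R}\otimes\cO_X(D_X^-)$ on $U$.

(b) The conditions in (b) define a functorial subgroup of the Witt vectors of the interior, both for regular modulus pairs and for free pairs. (This is Brylinski's filtration.) For a free pair, this subgroup contains the elements $V^s[g]$, with $g$ homogeneous, which generate $\uM W_n\Omega^0(P,\bb)$. The two groups have the same graded pieces for the $V$-filtration, so they are equal. Hence there is an augmentation from $\rL\uM W_n\Omega^0_{\fX/R}$ to the sheaf in (b). By (a), it is a quasi-isomorphism on the graded pieces.

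(c) Consider first a free pair of finite type over $k$. By \cite[Prop.~2.12]{S24}, the sections of Shiho's sheaf correspond under \eqref{eq:ir}, with $s=n$, to the classes whose weights are $\geq-p\lceil b_a\rceil+1$ in each coordinate. For $w_a\in p^{1-n}\Z$, the inequality $p^nw_a\geq-p\lceil b_a\rceil+1$ is equivalent to $p^{n-1}w_a>-b_a$. So these sections form the group $\uM W_n\Omega^i(P,\bb)$. Every free pair is a filtered colimit of free pairs of finite type. By the functoriality of Shiho's sheaf we obtain an augmentation $\rL\uM W_n\Omega^i_{\fX/k}\lra\uM W_n\Omega^i_{\fX}$. For $n=1$ it is a quasi-isomorphism by (a).

Define the terms of \eqref{eq:dev} for a log smooth pair by intersecting $B^i_s$, $Z^i_s$ and $\gr^s$ with Shiho's sheaves, and by forming quotients. Locally $X=\Spec A$ is \'etale over a free pair $P$ of finite type. For $N$ large, all the maps in \eqref{eq:dev} are $W_N(P)$-linear if $W_N(P)$ acts through suitable powers of $F$. The sequences for $X$ arise from those for $P$ by the flat base change $W_N(P)\lra W_N(A)$, by \cite[I Prop.~1.14]{I79} and the quasi-coherence of Shiho's sheaves on the \'etale site \cite[Prop.~2.4(1), 2.12]{S24}. So they are exact. The first induction in the proof of Proposition \ref{prop:dev} and the five lemma now show that the augmentation is a quasi-isomorphism for each term of \eqref{eq:dev}.
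\end{proof}

We turn to Theorem \ref{thm:van}. Until its proof, we fix a regular modulus pair $\fX$ satisfying the following condition.
\begin{enumerate}
\item[$(*)$] $X=\Spec A$, where $A$ is an excellent regular local ring which either has fraction field of characteristic $0$ or is $F$-finite of positive characteristic.
\end{enumerate}
An \emph{$X$-pair} is an integral snc pair $T$ with a separated, generically smooth morphism of finite type to $(X,|D_X|)$. For an $X$-pair we put
$$\Delta_T:=(D_X|_T)^-,\qquad\cF^j_T:=\wedge^j\LL_{T/X}\otimes\cO_T(\Delta_T).$$
Along each component of $|D_X|_T|$, the coefficient of $\Delta_T$ is the largest integer strictly smaller than that of $D_X|_T$. So $g^*\Delta_T\leq\Delta_{T'}$ for every morphism $g:T'\lra T$ of $X$-pairs, and we have functorial pullback maps $Lg^*\cF^j_T\lra\cF^j_{T'}$.

We need to compute the effect of only one kind of blow-up.

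\begin{lem}\label{lem:blow}
Let $T$ be an $X$-pair and $Z\subseteq T$ a closed subscheme. Assume that at each of its points $Z=V(y,h_1,\dots,h_\kappa)$, where $y$ defines a component of $B_T$, and where the $h_s$ together with the equations of all components of $B_T$ through the point form part of a regular system of parameters. Let $\beta:T'\lra T$ be the blow-up along $Z$, with boundary $\beta^{-1}(B_T)_{\rm red}$. Then $\cF^j_T\cong R\beta_*\cF^j_{T'}$.
\end{lem}

\begin{proof}
We work locally on $T$. Let $E$ be the exceptional divisor. It is a $\PP^\kappa$-bundle over $Z$, so $R\beta_*\cO(sE)=\cO_T$ for $0\leq s\leq\kappa$. The coefficient of $D_X|_{T'}$ along $E$ equals that of $D_X|_T$ along $V(y)$, so $\Delta_{T'}=\beta^*\Delta_T$. By \eqref{eq:fil} and the projection formula, it remains to prove $R\beta_*\wedge^j\Omega_{T'/T}=0$ for $j>0$.

The morphism $\beta$ is a base change of the blow-up of $\Spec\Z[y,h_1,\dots,h_\kappa]$, with boundary $V(y)$, along the origin. The log $1$-forms on this affine space have the basis $\dlog y$ and $\theta_s:=y\,d(h_s/y)$. On the blow-up they form the sheaf $\cO\dlog y\oplus\bigoplus_s\cO(E)\theta_s$. This is clear on the chart where $E=V(y)$. On the chart $y=h_1y'$, $h_s=h_1h'_s$ it follows from
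$$\theta_1/h_1=-\dlog y',\qquad\theta_s/h_1=dh'_s-h'_s\dlog y'\quad(s>1).$$
Hence $\Omega_{T'/T}=\cO(E)^\kappa/\cO^\kappa$. The terms of $K^j(\cO^\kappa,\cO(E)^\kappa)$ are sums of sheaves $\cO(sE)$ with $0\leq s\leq\kappa$. So its derived direct image is $K^j(\cO_T^\kappa,\cO_T^\kappa)$, which is acyclic for $j>0$.
\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{prop:ext}
Let $T,Y$ be $X$-pairs with $Y$ proper over $X$. Let $T_1\subseteq T$ be an open subset containing $T^\circ$, and let $q_1:T_1\lra Y$ be a morphism of $X$-pairs. Then for every $\alpha\in H^\nu(Y,\cF^j_Y)$, the class $q_1^*\alpha$ extends to a class in $H^\nu(T,\cF^j_T)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:fin}, there are a projective birational morphism $\pi:S\lra T$ with $S$ normal, a morphism $q:S\lra Y$ extending $q_1\circ\pi$, and a coherent quotient $\cG$ of $\pi^*\Omega_{T/X}\oplus q^*\Omega_{Y/X}$ with the following properties. The sheaves $\cG$ and $\cC:=\operatorname{Coker}(\pi^*\Omega_{T/X}\lra\cG)$ have projective dimension at most $1$. At each point $v\in S$ of codimension at most $1$, the stalk $\cG_v$ is the image of the direct sum in $\Omega^{\log}_{\cO_{S,v}/X}$, the module of differentials for the log structure $\cO_{S,v}\setminus\{0\}$.

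By Lemma \ref{lem:pd}, the associated points of $\pi^*\Omega_{T/X}$ and of $\cG$ have codimension at most $1$. Checking at these points, we see two things. First, $\pi^*\Omega_{T/X}\lra\cG$ is injective, by Lemma \ref{lem:chart}(2). Second, over $T_1$ the map $q^*\Omega_{Y/X}\lra\cG$ factors through $\pi^*\Omega_{T/X}$ by the differential of $q_1$. In particular $\cC=0$ over $T_1$.

The scheme $S$ is projective over a regular separated noetherian scheme, so there is a surjection $\cV'\lra\cG$ from a vector bundle. Let $\cN$ and $\cV$ be the kernels of $\cV'\lra\cG$ and $\cV'\lra\cC$. They are vector bundles, and $\cV/\cN=\pi^*\Omega_{T/X}$. The bundles $\cV\subseteq\cV'$ have the same rank $\rho$, so $\det\cV'=(\det\cV)(J)$ for an effective Cartier divisor $J$. Pairing with $\wedge^{\rho-s}\cV$ shows that $\wedge^s\cV'\subseteq(\wedge^s\cV)(J)$ for every $s$. Thus $K^j(\cN,\cV')$ is a subcomplex of $K^j(\cN,\cV)(J)$, and we obtain
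\begin{equation}\label{eq:adj}
Lq^*\wedge^j\Omega_{Y/X}\lra\wedge^j\cG\lra L\pi^*\wedge^j\Omega_{T/X}\otimes\cO_S(J).
\end{equation}
Over $T_1$ we have $\cV=\cV'$, and \eqref{eq:adj} is induced by the differential of $q_1$.

We identify a point $v\in S$ of codimension $1$ with its valuation. Let $K$ be the effective Weil divisor on $S$ such that $v(K)$ is the length of the module of usual differentials of $\cO_{S,v}$ over $T$. We claim that
\begin{equation}\label{eq:ineq}
J+q^*\Delta_Y\leq K+\pi^*\Delta_T.
\end{equation}
Over $T^\circ$ the left hand side is zero, so let $v$ lie over $B_T$. Then $\cC_v\subseteq\Omega^{\log}_{\cO_{S,v}/T}$. By Lemma \ref{lem:chart}(2), both the usual and the log cotangent complex of $\cO_{S,v}$ over $T$ are modules of finite length in degree $0$. Comparing the triangles \eqref{eq:res} for $T$ and for $\cO_{S,v}$, we get
$$v(J)=\operatorname{length}\cC_v\leq\operatorname{length}\Omega^{\log}_{\cO_{S,v}/T}=v(K)+1-v(B_T).$$
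On the other hand we have a strict inequality of integers
$$v(\Delta_Y)<v(\Delta_T)+v(B_T).$$
Indeed, if $v(D_X)>0$, then $v(\Delta_Y)<v(D_X)\leq v(\Delta_T)+v(B_T)$. If $v(D_X)=0$, then $v(\Delta_Y)=0<v(B_T)$. Adding the two inequalities gives \eqref{eq:ineq}.

The dualizing complex $\pi^!\cO_T$ lies in degrees $\geq0$, and its cohomology sheaf in degree $0$ is reflexive. On the regular locus of $S$ the morphism $\pi$ is a local complete intersection, and $\pi^!\cO_T$ is the determinant of its usual cotangent complex \cite[III \S\S7--8]{H66}. So this reflexive sheaf is $\cO_S(K)$, and duality gives a map $\operatorname{tr}:R\pi_*\cO_S(K)\lra\cO_T$ which is generically the identity. The composite of $\operatorname{tr}$ with $\cO_T\lra R\pi_*\cO_S(K)$ is therefore the identity of $\cO_T$.

Now \eqref{eq:adj}, \eqref{eq:ineq} and the projection formula give
$$R\pi_*Lq^*\cF^j_Y\lra\cF^j_T\otimes^LR\pi_*\cO_S(K)\overset{\operatorname{tr}}{\lra}\cF^j_T.$$
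Over $T_1$, the composite of this map with $Lq_1^*\cF^j_Y\lra R\pi_*Lq^*\cF^j_Y$ is the pullback map of $q_1$. Hence the image of $\alpha$ in $H^\nu(T,\cF^j_T)$ extends $q_1^*\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
\emph{Step 1: reduction to $(*)$.} The assertion can be checked on the local rings of $X$, and then after any faithfully flat base change under which $X$ and $Y$ remain snc pairs. So let $X=\Spec A$ be local. Passing to the completion of $A$ does not change the completed local rings of $Y$ along the closed fiber. Every point specializes to this fiber by properness, so we may assume that $A$ is complete. If its fraction field has characteristic $0$, then $(*)$ holds.

Otherwise we use the $\Gamma$-construction (\cite[\S6]{HH94}, \cite[\S3]{M21}). Given a regular scheme of finite type over $A$, it provides a faithfully flat, purely inseparable extension of $A$ to an $F$-finite noetherian local ring over which that scheme stays regular. We apply this to the disjoint union of $X$, $Y$ and all intersections of their boundary components. Since $F$-finite noetherian rings are excellent, we may again assume $(*)$.

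Now $Y$ is an $X$-pair, and $D_Y^-=\Delta_Y$ by the last condition of Definition \ref{def:cab}. We have to compute $H^\nu(Y,\cF^j_Y)$. Fix $\nu\in\Z$.

\emph{Step 2: an embedding.} Let $x_1,\dots,x_r$ define the components of $|D_X|$, and let $E_1,\dots,E_m$ be the components of $|D_Y|$. As $X^\circ$ is affine, $Y^\circ=\Spec\operatorname{Sym}(H)$ for a finite projective $\cO(X^\circ)$-module $H$. Consider the $\mathbb{G}_m^m$-torsor
$$\varpi:\wt Y:=\Spec_Y\bigoplus_{w\in\Z^m}\cO_Y\bigl(\textstyle\sum_cw_cE_c\bigr)\lra Y,$$
with the boundary pulled back from $Y$. The canonical section of $\cO(E_c)$ is a function $y_c$ on $\wt Y$ which defines $\varpi^{-1}(E_c)$. So $x_a=u_a\prod_cy_c^{e_{ac}}$ with units $u_a$, and
$$\Omega_{\wt Y/X}=\varpi^*\Omega_{Y/X}\oplus\textstyle\bigoplus_c\cO\dlog y_c.$$
Moreover $\Delta_{\wt Y}=\varpi^*\Delta_Y$, and $\cO_Y$ is a direct summand of $R\varpi_*\cO_{\wt Y}$. It follows that
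\begin{equation}\label{eq:inj}
\varpi^*:H^\nu(Y,\cF^j_Y)\lra H^\nu(\wt Y,\cF^j_{\wt Y})\quad\text{is injective.}
\end{equation}

The complement of a nonempty affine open subset of $Y$ is the support of an effective divisor. We have $\operatorname{Pic}(Y^\circ)=\operatorname{Pic}(X^\circ)=0$, so this divisor is linearly equivalent to a combination of the $E_c$. Hence there are functions $z_1,\dots,z_M$ on $\wt Y$ whose nonvanishing loci $\wt Y_s$ are affine and cover $\wt Y$. Repeating some of them, we may assume $M>\nu+1$. Choose further functions $z_{M+1},\dots,z_N$ so that, over $A[z_1,\dots,z_N]$, the ring $\cO(\wt Y_s)$ is generated by $1/z_s$ for each $s\leq M$, and $\cO(\wt Y^\circ)$ is generated by the $y_c^{\pm1}$.

Let $Q$ be the $X$-pair of Lemma \ref{lem:chart}(1) for these $e_{ac}$ and $N$, and put $Q^*:=Q\setminus V(Z_1,\dots,Z_M)$. The functions $y_c,u_a,z_s$ define a closed immersion $\wt Y\hookrightarrow Q^*$. The sheaf $\cF^j_Q$ is free, and $Z_1,\dots,Z_M$ is a regular sequence on the affine scheme $Q$. Therefore
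\begin{equation}\label{eq:Q}
H^\nu(Q^*,\cF^j_Q)=0\quad\text{if }\nu\neq0,
\end{equation}
and $H^0(Q^*,\cF^j_Q)$ injects into the generic stalk.

\emph{Step 3: a retraction.} Put $y:=y_1\cdots y_m$, and let $I$ be the kernel of $\cO(Q)\lra\cO(\wt Y)$. The map
$$\cO(Q)[1/y]\lra\cO(\wt Y^\circ)=\operatorname{Sym}(H)[y_1^{\pm1},\dots,y_m^{\pm1}]$$
is a surjection of $\cO(X^\circ)[y_1^{\pm1},\dots,y_m^{\pm1}]$-algebras. Since $H$ is projective, it has a section $\sigma$ as a map of such algebras. Thus $\sigma$ defines a retraction $Q^\circ\lra\wt Y^\circ$, and it fixes the $y_c$ and the $u_a$. Choose $t\in\N$ such that
\begin{equation}\label{eq:sigma}
\sigma(z_s)-Z_s\in y^{-t}I\qquad(1\leq s\leq N).
\end{equation}

At a point of $\wt Y$, the ideal $I$ is generated by part $h_1,\dots,h_\kappa$ of a regular system of parameters. The $y_c$ vanishing there can be added to it, because they define a simple normal crossing divisor on $\wt Y$. So Lemma \ref{lem:blow} applies to the blow-up of $Q^*$ along $\wt Y\cap V(y_c)$. The strict transform of $\wt Y$ is isomorphic to $\wt Y$. It lies in the chart where $y_c$ defines the exceptional divisor, and its ideal there is $y_c^{-1}I$. On this chart the boundary components are still defined by $y_1,\dots,y_m$, so the process can be repeated.

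Performing it $t$ times for each $c$, we obtain an $X$-pair $T\lra Q^*$ with the same interior and with
\begin{equation}\label{eq:T}
H^\nu(T,\cF^j_T)=H^\nu(Q^*,\cF^j_Q).
\end{equation}
It contains $\wt Y$ as a closed subscheme, defined near $\wt Y$ by the ideal $y^{-t}I$. By \eqref{eq:sigma}, each $\sigma(z_s)$ is regular near $\wt Y$ and restricts to $z_s$. In particular, for $s\leq M$, the function $\sigma(z_s)$ is invertible at every point of $\wt Y_s$, and $\sigma$ maps $\cO(\wt Y_s)$ into the local ring of $T$ at that point. So the retraction extends to an open subset $T_1\supseteq T^\circ\cup\wt Y$. Composing it with $\varpi$, we get a morphism of $X$-pairs $q_1:T_1\lra Y$ with $q_1|_{\wt Y}=\varpi$.

\emph{Step 4: conclusion.} Let $\alpha\in H^\nu(Y,\cF^j_Y)$. Assume either that $\nu\neq0$, or that $\nu=0$ and $\alpha$ vanishes at the generic point of $Y$. By Proposition \ref{prop:ext}, the class $q_1^*\alpha$ extends to $T$. In both cases the extension is zero, by \eqref{eq:T} and the end of Step 2. Restricting to $\wt Y$ we get $\varpi^*\alpha=0$, so $\alpha=0$ by \eqref{eq:inj}. Thus $R\Gamma(Y,\cF^j_Y)$ is concentrated in degree $0$, where it consists of rational $j$-forms.

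The generic fiber of $Y^\circ\lra X^\circ$ is $\Af^l_{A_0}$, where $A_0$ is the fraction field of $A$. An element of $H^0(Y,\cF^j_Y)$ is regular on $\Af^l_{A_0}$. It has at most a log pole along the hyperplane at infinity, because the corresponding valuation has a center on the generic fiber of $Y$, where $\Delta_Y$ vanishes. The sheaf of such forms on $\PP^l_{A_0}$ is a direct sum of copies of $\cO(-j)$. Hence $H^0(Y,\cF^j_Y)=0$ for $j>0$, and $H^0(Y,\cO(\Delta_Y))\subseteq A_0$. (For $l=0$ both statements are immediate.)

Finally let $g\in H^0(Y,\cO(\Delta_Y))$. Every prime divisor $B$ of $X$ is dominated by a prime divisor of $Y$. So $v_B(g)\geq0$ if $B\not\subseteq|D_X|$, and $v_B(g)>-v_B(D_X)$ otherwise. This means $g\in H^0(X,\cO(D_X^-))$. The reverse inclusion is the pullback map.
\end{proof}

The second part of the main theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
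Let $\cE'$ be the class of functors $\Phi$ such that $\rL\Phi_{\fX/R}\lra Rf_*\rL\Phi_{\fY/R}$ is a quasi-isomorphism for all compactified affine bundles $f$ over $R$. By \eqref{eq:fil} and the projection formula, $Rf_*(\wedge^i\LL_{Y/R}\otimes\cO(D_Y^-))$ has a finite filtration with graded pieces
$$\wedge^{i-j}\LL_{X/R}\otimes^LRf_*\bigl(\wedge^j\LL_{Y/X}\otimes\cO(D_Y^-)\bigr)\qquad(0\leq j\leq i).$$
So $\uM\Omega^i\in\cE'$ by Theorem \ref{thm:van} and part (1)(a). If $\cE'$ contains two terms of a short exact sequence, it contains the third. A compactified affine bundle remains one when both divisors are divided by $p$, so $\cE'$ is stable under $\bb\mapsto\bb/p$. Hence $\cE\subseteq\cE'$, and we conclude by Proposition \ref{prop:dev}.
\end{proof}

\appendix

\section{Log differentials of valuation rings}

Here we construct the sheaf $\cG$ used in Proposition \ref{prop:ext}.

Let $O$ be a valuation ring with fraction field $F$. A log derivation with values in an $O$-module $G$ is a homomorphism $\delta:F^\times\lra G$ such that the map $O\lra G$, $g\mapsto g\delta(g)$, $0\mapsto0$, is additive. Let $\dlog:F^\times\lra\Omega^{\log}_O$ be the universal one, and let $\Omega_O$ be the module of usual differentials over $\Z$.

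Let $O\subseteq O'$ be an extension of valuation rings whose extension of fraction fields is finite separable. By Gabber-Ramero \cite[Thm.~6.3.32]{GR03}, the complex $L_{O'/O}$ is concentrated in degree $0$. Hence $\Omega_O\otimes_OO'\lra\Omega_{O'}$ is injective. We deduce the log version of this fact; for related results see \cite{Ma26}.

\begin{lem}\label{lem:val}
For such an extension, $\Omega^{\log}_O\otimes_OO'\lra\Omega^{\log}_{O'}$ is injective.
\end{lem}

\begin{proof}
Write $F'$ for the fraction field of $O'$ and $v$ for the valuations. Suppose first that the value groups are equal. Then $(F')^\times=F^\times\cdot(O')^\times$. So a log derivation of $O'$ is the same as a derivation of $O'$ together with a log derivation of $O$ which induces the same derivation on $O$. The map in the lemma is therefore a pushout of $\Omega_O\otimes O'\lra\Omega_{O'}$, and it is injective.

In general, choose generators $\gamma_1,\dots,\gamma_l$ of the value group of $O'$ modulo that of $O$. Let $O'_1$ be the valuation ring of $F'(t_1,\dots,t_l)$ given by $v(t_s)=\gamma_s$ and $v(\sum c_wt^w)=\min_wv(c_wt^w)$. Put $O_1:=O'_1\cap F(t_1,\dots,t_l)$. The first case applies to $O_1\subseteq O'_1$. Extensions of valuation rings are faithfully flat, so it suffices to show that $\Omega^{\log}_O\otimes O_1\lra\Omega^{\log}_{O_1}$ has a left inverse.

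For polynomials $g=\sum c_wt^w$ and $h\neq0$ over $F$ with $g/h\in O_1$, put
$$D_h(g):=\sum_{c_w\neq0}\dlog c_w\otimes\frac{c_wt^w}{h}\in\Omega^{\log}_O\otimes_OO_1.$$
This is additive in $g$. Indeed, for $c,c'\in F^\times$ with $c'/c\in O$ we have
$$(1+c'/c)\dlog(c+c')=\dlog c+(c'/c)\dlog c',$$
where the left hand side is read as $0$ if $c+c'=0$. By additivity, $\delta(g):=D_g(g)$ satisfies $\delta(gg')=\delta(g)+\delta(g')$. So $\delta$ extends to a homomorphism on $F(t_1,\dots,t_l)^\times$. The expression
$$(g/h)\,\delta(g/h)=D_h(g)-(g/h)\,\delta(h)$$
is additive in $g$. Hence $\delta$ is a log derivation of $O_1$. It extends $\dlog$, so it gives the left inverse.
\end{proof}

Now let $X=\Spec A$ satisfy $(*)$. For a valuation ring $O\supseteq A$, let $\Omega^{\log}_{O/X}$ be the quotient of $\Omega^{\log}_O$ by the submodule generated by $dA$ and the $\dlog x_a$, where the $x_a$ define the components of $|D_X|$. Lemma \ref{lem:val} also holds for these modules, since its source and target are divided by the same submodule.

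\begin{prop}\label{prop:fin}
Let $T,Y,q_1$ be as in Proposition \ref{prop:ext}. There are a projective birational morphism $\pi:S\lra T$ with $S$ normal, a morphism $q:S\lra Y$ extending $q_1\circ\pi$, and a coherent quotient $\cG$ of $\cM:=\pi^*\Omega_{T/X}\oplus q^*\Omega_{Y/X}$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] Both $\cG$ and the cokernel of $\pi^*\Omega_{T/X}\lra\cG$ have projective dimension at most $1$.
\item[{\rm(b)}] For $v\in S$ of codimension at most $1$, the stalk $\cG_v$ is the image of $\cM_v\lra\Omega^{\log}_{\cO_{S,v}/X}$.
\end{itemize}
\end{prop}

\begin{proof}
By a model we mean the normalization of the blow-up of $T$ along a nonzero ideal. Let $F$ be the function field of $T$. Since $Y$ is proper over $X$, the morphism $q$ exists on some model $S_0$, by Chow's lemma. We only consider models above $S_0$.

It suffices to find $\cG$ on some model such that its pullback to every higher model satisfies (b). Indeed, we can then make all nonzero Fitting ideals of the two sheaves in (a) invertible. A matrix over a local domain whose determinantal ideals are principal can be diagonalized, so (a) will hold.

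Suppose first that $A$ is $F$-finite of positive characteristic. On an $F$-finite snc pair the sheaf $\wt\Omega$ of absolute log differentials is locally free of finite rank, because a regular system of parameters is part of a $p$-basis. Take a model on which the image $\wt\cG$ of $\pi^*\wt\Omega_T\oplus q^*\wt\Omega_Y$ in the constant sheaf $\Omega_{F/\Z}$ is locally free. Let $\cG$ be the quotient of $\wt\cG$ by the image of the pullback of $\wt\Omega_X$. If $O$ is a local ring of dimension at most $1$ of a higher model, then $\wt\cG\otimes O\subseteq\Omega^{\log}_O\subseteq\Omega_{F/\Z}$. Dividing by the image of $\wt\Omega_X\otimes O$ gives (b).

Suppose now that $F$ has characteristic $0$. Let $\fT$ be the Riemann-Zariski space of $T$, namely the limit of all models as ringed spaces. It is quasi-compact. Its points are the valuation rings $O$ of $F$ with a center on $T$, and the stalk of $\cO_{\fT}$ at $O$ is $O$. The sheaf $\cO_{\fT}$ is coherent, because its nonzero ideals of finite type are invertible. Finitely presented modules on $\fT$, and maps between them, descend to some model \cite[Ch.~0, \S4.2]{FK18}.

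Let $\Omega_{\fT/X}$ be the sheaf of differentials for the log structure $\cO_{\fT}\setminus\{0\}$. Its stalks are the modules $\Omega^{\log}_{O/X}$. Let $\cM_{\fT}$ be the pullback of $\cM$, and put $\cK:=\operatorname{Ker}(\cM_{\fT}\lra\Omega_{\fT/X})$. We claim that $\cK$ is of finite type. Granting this, $\cM_{\fT}/\cK$ descends to a quotient $\cG$ of $\cM$ on some model. It satisfies (b) on every higher model, since the rings $\cO_{S,v}$ in (b) are points of $\fT$.

We prove the claim near a point $O\in\fT$. We use Gabber's weak local uniformization theorem \cite[Exp.~VII, Th.~1.1 and Exp.~II, Th.~3.2.1]{ILO14} for the excellent scheme $S_0$. It gives an integral affine snc pair $T'$ with a dominant, generically finite morphism of finite type $T'\lra S_0$, such that $B_{T'}$ is the inverse image of $B_T$, and such that some extension $O'$ of $O$ to the function field $F'$ of $T'$ has a center on $T'$. Let $\fT'$ be the Riemann-Zariski space of $T'$.

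The map $\Omega_{T'/X}\otimes\cO_{\fT'}\lra\Omega_{\fT'/X}$ is injective. Indeed, a local section of its kernel comes from a section over an open subset of a model of $T'$. This section vanishes at all points of codimension at most $1$ by Lemma \ref{lem:chart}(2), so it is zero by Lemma \ref{lem:pd}. Since $T'$ maps to both $T$ and $Y$ as an snc pair, we get
$$\cK':=\operatorname{Ker}(\cM_{\fT'}\lra\Omega_{\fT'/X})=\operatorname{Ker}(\cM_{\fT'}\lra\Omega_{T'/X}\otimes\cO_{\fT'}).$$
This is the kernel of a map of finitely presented modules, so it is of finite type.

By Lemma \ref{lem:val} and flatness, for every $O'_1\in\fT'$ and $O_1:=O'_1\cap F$ we have
\begin{equation}\label{eq:K}
\cK'_{O'_1}=\cK_{O_1}\otimes_{O_1}O'_1.
\end{equation}
By faithful flatness, $\cK_O$ is finitely generated. Choose finitely many sections of $\cK$ near $O$ which generate it. They generate $\cK'$ on an open neighborhood $U'$ of $O'$. By \eqref{eq:K}, they generate $\cK$ at every point of the image of $U'$.

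It remains to see that this image is open. The spaces $\fT$ and $\fT'$ are open in the spaces of all valuation rings of $F$ and of $F'$ containing $A$. To show that the restriction map between the latter spaces is open, we may assume that $F'/F$ is Galois. The map is then a spectral surjection along which specializations lift, so it is closed, and its fibers are the Galois orbits. It is thus the quotient map by a finite group, which is open.
\end{proof}

\end{document}
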